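\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=22mm,right=18mm,top=20mm,bottom=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Two-dimensional polynomial random vectors]
{A short proof of Kosov's estimate for two-dimensional polynomial random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=(f_1,f_2)$ be a pair of polynomial functionals of degree at most $d$ in
independent random variables with uniformly bounded densities and moments of
order $2d$, and let $\mu$ be the joint law of these variables. Kosov showed that
\[
[[f]]_{\mu,\infty}^{\frac1{2d-1}}\mu(f\in A)\le C\bigl(\lambda_2(A)\bigr)^{\frac1{2d-1}}
\]
for all Borel sets $A\subset\mathbb R^2$, where $[[f]]_{\mu,\infty}$ is the largest
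modulus of a $2\times2$ minor of the top-order chaos coefficients of $f$. We give a
short proof of this theorem and of the accompanying lower bound for the Gram
determinant of the gradients. The main step is to find a large coefficient in a
Jacobian minor of $f$. Earlier proofs reduce the number of variables and then use
compactness or complex analysis. We locate the coefficient directly, in any
dimension, by two weighted maximizations and one row operation.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $f_1$ and $f_2$ lie in the Wiener chaos of order $d$ of a Gaussian
measure $\gamma$, and let $\Delta_f$ be the Malliavin determinant of $f=(f_1,f_2)$.
Two questions about such pairs go back to Nourdin, Nualart, and Poly \cite{NNP}.

\smallskip
\noindent{\bf Question 1.} Does linear independence of $f_1$ and $f_2$ guarantee
that $f$ has a density?

\smallskip
\noindent{\bf Question 2.} Does the bound
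$\int\Delta_f\,d\gamma\ge C(d)\det\operatorname{Cov}_\gamma(f)$ hold with some $C(d)>0$?

\smallskip

The case $d=2$ was settled in \cite{NNP}. Nualart and Tudor \cite{NT17} gave a
positive answer to the first question for all $d$, and to the second for $d=3,4$.
Kosov \cite{Kos26} then found a quantitative answer to Question~1 that holds for a
wide class of product measures, together with a weakened form of the bound in
Question~2. In the sequel \cite{Kos26b} he answered Question~2 in full.

The purpose of this note is to give a simpler proof of the two main theorems of
\cite{Kos26}. Beyond basic measure theory, it uses only the area formula and
B\'ezout's theorem for plane curves.

\subsection{Main results}

We keep the setting of \cite{Kos26}. The class $\mathcal M_d(M,R)$ consists of the
probability measures $\nu$ on $\mathbb R$ that have a density bounded by $M$ and
satisfy $\int|t|^{2d}\,\nu(dt)\le R^{2d}$. Let $\mu=\bigotimes_{j=1}^\infty\mu_j$ with
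$\mu_j\in\mathcal M_d(M,R)$. Write $\mathcal P_d(\mu)$ for the $L^2(\mu)$-closure of
the polynomials of degree at most $d$ in finitely many coordinates.

Orthonormalizing $1,t,\ldots,t^d$ in $L^2(\mu_j)$ produces polynomials
$u_{j,0}=1,u_{j,1},\ldots,u_{j,d}$. The products
\[
U_{\bf m}(x)=\prod_j u_{j,m_j}(x_j),\qquad |{\bf m}|:=\sum_j m_j\le d,
\]
are an orthonormal basis of $\mathcal P_d(\mu)$. Given $f=(f_1,f_2)$ with
$f_k=\sum_{\bf m}a^\mu_{\bf m}(f_k)U_{\bf m}\in\mathcal P_d(\mu)$, let $d_\mu(f)$ be
the largest $|{\bf m}|$ that occurs with a nonzero coefficient in either expansion,
and put
\[
[[f]]_{\mu,\infty}:=\sup_{|{\bf p}|=|{\bf q}|=d_\mu(f)}
\bigl|a^\mu_{\bf p}(f_1)a^\mu_{\bf q}(f_2)-a^\mu_{\bf q}(f_1)a^\mu_{\bf p}(f_2)\bigr|.
\]
This quantity is taken to be zero if $f$ is constant.

\begin{theorem}[{\cite[Theorem~1.1]{Kos26}}]\label{th-main}
Let $M,R>0$ and $d\ge2$. There is $C=C(M,R,d)>0$ such that, for all $\mu$ as above,
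all $f_1,f_2\in\mathcal P_d(\mu)$, and all Borel sets $A\subset\mathbb R^2$,
\[
[[f]]_{\mu,\infty}^{\frac1{2d-1}}\mu(f\in A)\le C\bigl(\lambda_2(A)\bigr)^{\frac1{2d-1}}.
\]
\end{theorem}

An example of Kosov and Zhukova \cite{KosZh}, the map $(x_1^d,x_1^{d-1}x_2)$ on the
unit square, shows that the exponent is optimal.

The gradient extends by continuity from polynomials to $\mathcal P_d(\mu)$
(Lemma~\ref{lem-MB}), which allows us to define
$\Delta_f:=|\nabla f_1|^2|\nabla f_2|^2-\langle\nabla f_1,\nabla f_2\rangle^2$.

\begin{theorem}[{\cite[Theorem~1.2]{Kos26}}]\label{th-det}
Let $M,R>0$ and $d\ge2$. There is $C=C(M,R,d)>0$ such that, for all $\mu$ as above
and all $f_1,f_2\in\mathcal P_d(\mu)$,
\[
\int_{\mathbb R^\infty}\Delta_f\,d\mu\ge C\,[[f]]_{\mu,\infty}^2.
\]
\end{theorem}

\subsection{Main ingredients of the proofs}

As in \cite{Kos26}, both theorems are derived by truncation from two statements
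about polynomials on $\mathbb R^n$, one algebraic and one analytic. The
simplification lies in how these two statements are proved.

For a polynomial $g$, let $[g]_\infty$ be the largest modulus of a coefficient of
its top-degree part. Let $f=(f_1,f_2)$ be a polynomial map of degree
$r=\max(\deg f_1,\deg f_2)$, where $f_1=\sum a_{\bf m}x^{\bf m}$ and
$f_2=\sum b_{\bf m}x^{\bf m}$. We set
\[
[[f]]_\infty:=\max_{|{\bf p}|=|{\bf q}|=r}|a_{\bf p}b_{\bf q}-a_{\bf q}b_{\bf p}|,
\qquad
J_{ij}:=\partial_if_1\,\partial_jf_2-\partial_jf_1\,\partial_if_2,
\]
and call the polynomials $J_{ij}$, $i\ne j$, the Jacobian minors of $f$.

\begin{theorem}\label{th-algebr}
Every polynomial map $f\colon\mathbb R^n\to\mathbb R^2$ of degree at most $d$ with
$[[f]]_\infty>0$ has a Jacobian minor $J$ such that
\[
[J]_\infty\ge c_d\,[[f]]_\infty,\qquad c_d:=4^{-3d^3-1}.
\]
\end{theorem}

With an unspecified constant, this is \cite[Theorem~1.3]{Kos26}. The proof there has
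three stages: a qualitative statement obtained from Euler's identity, a compactness
argument in fixed dimension, and a reduction to at most $2d$ variables. In
\cite{Kos26b}, an $\ell^2$ version is proved for binary forms by integrating along a
suitable circle in the complex plane, and is transferred to $n$ variables by
averaging over two-dimensional subspaces. That longer argument yields more than
ours: its constant is only exponentially small in $d$, and it answers Question~2.

Our proof computes a single coefficient. After a row operation, $f_1$ and $f_2$ have
different lexicographically leading monomials, and these give a nonzero coefficient
of some $J_{ij}$. This is a familiar way to treat Wronskians, see Bostan and Dumas
\cite{BD10}. It gives no estimate, since leading coefficients may be arbitrarily
small. Choosing the monomials with the largest coefficients fails for another
reason: their contribution may be cancelled by other terms. We therefore maximize
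\emph{weighted} coefficients. The logarithm of the weight is a quadratic function
for $f_1$, and it is the differential of this function at the maximizer for $f_2$.
The weights are bounded in terms of $d$, so the selected coefficients are large, and
strict convexity makes all competing terms negligible. The idea of isolating one
dominant term of a power series by such weights comes from Wiman--Valiron theory,
see \cite{Hay74}.

The analytic statement is, up to the value of the constant, the two-dimensional
case of \cite[Theorem~1.4]{Kos26}.

\begin{theorem}\label{th-lorentz}
Let $M\ge1$, $d\ge2$, and let $\mu$ be a product of $n$ probability measures on
$\mathbb R$ with densities bounded by $M$. Let $f\colon\mathbb R^n\to\mathbb R^2$ be a
polynomial map of degree at most $d$ having a Jacobian minor $J$ with
$[J]_\infty\ge\delta>0$. Then
\begin{equation}\label{eq-small}
\mu\bigl(|J|<\delta\varepsilon^{2d-2}\bigr)\le4d^2M\varepsilon
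\end{equation}
for all $\varepsilon>0$, and
\begin{equation}\label{eq-set}
\mu(f\in A)\le5d^2M^2\bigl(\lambda_2(A)/\delta\bigr)^{\frac1{2d-1}}
\end{equation}
for all Borel sets $A\subset\mathbb R^2$.
\end{theorem}

To deduce \eqref{eq-set} from \eqref{eq-small}, we split according to the size of
$J$, as is done in \cite{Kos26,KosZh}. For $n=2$ and the uniform measure on a ball,
an estimate of this kind goes back to Carbery, Ricci, and Wright \cite{CRW03}. In
\cite{Kos26}, the small-ball bound is derived from a scalar Lorentz estimate, proved
by induction on the degree with smooth test functions and an optimization at each
step. We unroll this induction into one union bound along a chain of derivatives, a
standard device for sublevel sets (cf.\ \cite{CCW99}). Both assertions then follow
from the same change of variables.

\subsection{Notation}

Lebesgue measure on $\mathbb R^k$ is $\lambda_k$, and $e_1,\ldots,e_n$ is the standard
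basis of $\mathbb R^n$. We write $\langle\cdot,\cdot\rangle$ for the inner product of
$\mathbb R^n$ or $\ell^2$. For a multi-index, $|{\bf m}|$ always means the sum of the
entries. For a gradient, $|\cdot|$ is the Euclidean norm.

\subsection{Structure of the paper}

Sections~\ref{sect-algebr} and~\ref{sect-lorentz} are independent of each other and
contain the proofs of Theorems~\ref{th-algebr} and~\ref{th-lorentz}.
Section~\ref{sect-main} passes to infinitely many variables. Its last two
subsections concern Theorem~\ref{th-det} only.

\section{Algebraic estimate}\label{sect-algebr}

\begin{proof}[Proof of Theorem~\ref{th-algebr}]
Let $r\le d$ be the degree of $f$, let
$\Lambda:=\{{\bf m}\in\mathbb Z_+^n\colon|{\bf m}|=r\}$, and let $K:=4^d$. Since
$[[f]]_\infty>0$, the vectors $(a_{\bf m})_{{\bf m}\in\Lambda}$ and
$(b_{\bf m})_{{\bf m}\in\Lambda}$ are linearly independent. Choose
\[
{\bf p}\in\Lambda\quad\text{maximizing}\quad
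{\bf m}\mapsto|a_{\bf m}|K^{\langle{\bf m},{\bf m}\rangle}.
\]
Then $a_{\bf p}\ne0$. Subtracting a multiple of $f_1$ from $f_2$ changes neither
$[[f]]_\infty$ nor the Jacobian minors, so we may assume that $b_{\bf p}=0$. Now choose
\[
{\bf q}\in\Lambda\quad\text{maximizing}\quad
{\bf m}\mapsto|b_{\bf m}|K^{2\langle{\bf p},{\bf m}\rangle}.
\]
Then $b_{\bf q}\ne0$, so ${\bf q}\ne{\bf p}$. The two weights take values in
$[1,K^{d^2}]$ and $[1,K^{2d^2}]$, respectively. Hence
\begin{equation}\label{eq-large}
[[f]]_\infty\le2\max_{{\bf m}\in\Lambda}|a_{\bf m}|\,\max_{{\bf m}\in\Lambda}|b_{\bf m}|
\le2K^{3d^2}|a_{\bf p}b_{\bf q}|.
\end{equation}

Let $H:=\{{\bf h}\in\mathbb Z^n\colon{\bf p}+{\bf h}\in\Lambda,\ {\bf q}-{\bf h}\in\Lambda\}$.
For ${\bf h}\in H$, the maximality of ${\bf p}$ and ${\bf q}$ gives
\[
|a_{{\bf p}+{\bf h}}|\le K^{-2\langle{\bf p},{\bf h}\rangle-\langle{\bf h},{\bf h}\rangle}|a_{\bf p}|,
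\qquad
|b_{{\bf q}-{\bf h}}|\le K^{2\langle{\bf p},{\bf h}\rangle}|b_{\bf q}|.
\]
The entries of ${\bf h}$ sum to zero, so $\langle{\bf h},{\bf h}\rangle\ge2$ unless
${\bf h}=0$. Multiplying the two inequalities, we get
\begin{equation}\label{eq-dominant}
|a_{{\bf p}+{\bf h}}b_{{\bf q}-{\bf h}}|\le K^{-2}|a_{\bf p}b_{\bf q}|
\qquad\text{for all }{\bf h}\in H\setminus\{0\}.
\end{equation}

Since ${\bf p}\ne{\bf q}$ and $|{\bf p}|=|{\bf q}|$, there are indices $i,j$ with
$p_i>q_i$ and $q_j>p_j$. The degree of $J_{ij}$ is at most $2r-2$. Its coefficient at
the monomial $x^{{\bf p}+{\bf q}-e_i-e_j}$, which has degree $2r-2$, equals
\[
S=\sum_{{\bf h}\in H}w_{\bf h}\,a_{{\bf p}+{\bf h}}b_{{\bf q}-{\bf h}},
\qquad
w_{\bf h}:=(p_i+h_i)(q_j-h_j)-(p_j+h_j)(q_i-h_i).
\]
Here $w_0=p_iq_j-p_jq_i\ge1$ and $|w_{\bf h}|\le d^2$. As $-p_k\le h_k\le q_k$ for
each $k$, the sum has at most $\prod_k(p_k+q_k+1)\le2^{|{\bf p}|+|{\bf q}|}\le4^d$
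terms. By \eqref{eq-dominant} and \eqref{eq-large},
\[
[J_{ij}]_\infty\ge|S|\ge\bigl(1-4^dd^2K^{-2}\bigr)|a_{\bf p}b_{\bf q}|
\ge\tfrac12|a_{\bf p}b_{\bf q}|\ge\tfrac14K^{-3d^2}[[f]]_\infty=c_d\,[[f]]_\infty.
\qedhere
\]
\end{proof}

\section{Lorentz-type regularity estimates}\label{sect-lorentz}

In this section, $\mu$ is a measure on $\mathbb R^n$ as in Theorem~\ref{th-lorentz}.

\subsection{A change of variables}

We need two classical facts. The area formula \cite[Theorem~3.2.3]{Fed69} states that
\[
\int_E|\det Dg|\,dx=\int_{\mathbb R^k}\#\bigl(E\cap g^{-1}(y)\bigr)\,dy
\]
for every $C^1$ map $g\colon\mathbb R^k\to\mathbb R^k$ and every Borel set $E$.
B\'ezout's theorem \cite[Section~5.3]{Ful69}, applied after cancelling common
factors, shows that two polynomial equations of degree at most $\ell$ have at most
$\ell^2$ isolated solutions in $\mathbb C^2$. These facts give the following variant
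of \cite[Corollary~2.3]{KosZh}.

\begin{lemma}\label{lem-change}
Let $k\in\{1,2\}$, let $g\colon\mathbb R^n\to\mathbb R^k$ be a polynomial map of degree
at most $\ell$, and let $G$ be its Jacobian determinant with respect to some $k$ of
the variables. Then, for all $t>0$ and all Borel sets $B\subset\mathbb R^k$,
\[
\mu(g\in B,\ |G|\ge t)\le(\ell M)^k\,t^{-1}\lambda_k(B).
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, we may fix the other variables and assume that $n=k$. Put
$E:=\{g\in B,\ |G|\ge t\}$. By the inverse function theorem, a solution of $g(x)=y$
that lies in $E$ is isolated among the complex solutions. So there are at most
$\ell^k$ such solutions, and
\[
\mu(E)\le M^kt^{-1}\int_E|G|\,dx
=M^kt^{-1}\int_B\#\bigl(E\cap g^{-1}(y)\bigr)\,dy
\le(\ell M)^kt^{-1}\lambda_k(B).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th-lorentz}}

Let $N\le2d-2$ be the degree of $J$, and let $x^{\bf s}$, $|{\bf s}|=N$, be a monomial
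whose coefficient in $J$ has modulus at least $\delta$. Applying the $N$
differentiations in $\partial^{\bf s}$ one at a time, we obtain polynomials
\[
g_N=J,\quad g_{N-1},\quad\ldots,\quad g_0=\partial^{\bf s}J.
\]
Here $\deg g_\ell\le\ell$, each $g_{\ell-1}$ is a partial derivative of $g_\ell$, and
$g_0$ is a constant with $|g_0|\ge\delta$.

The bound \eqref{eq-small} is trivial for $\varepsilon>1$, so let $\varepsilon\le1$.
If $|J(x)|<\delta\varepsilon^{2d-2}$, then the inequality
$|g_\ell(x)|<\delta\varepsilon^\ell$ holds for $\ell=N$ and fails for $\ell=0$.
Considering the least $\ell$ for which it holds, and using Lemma~\ref{lem-change}
with $k=1$, we find that
\[
\mu\bigl(|J|<\delta\varepsilon^{2d-2}\bigr)
\le\sum_{\ell=1}^N\mu\bigl(|g_\ell|<\delta\varepsilon^\ell,\
|g_{\ell-1}|\ge\delta\varepsilon^{\ell-1}\bigr)
\le\sum_{\ell=1}^N2\ell M\varepsilon\le4d^2M\varepsilon.
\]
This is \eqref{eq-small}. Together with Lemma~\ref{lem-change} for $k=2$, it gives
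\[
\mu(f\in A)\le4d^2M\varepsilon+\frac{d^2M^2\lambda_2(A)}{\delta\varepsilon^{2d-2}}
\le5d^2M^2\varepsilon
\]
for every $\varepsilon>0$ with $\delta\varepsilon^{2d-1}\ge\lambda_2(A)$, which proves
\eqref{eq-set}.
\qed

\section{Proofs of the main results}\label{sect-main}

The class $\mathcal M_d(M,R)$ grows with $M$ and $R$, so we may assume that
$M,R\ge1$. We may also assume that $[[f]]_{\mu,\infty}>0$. Put
\[
\delta:=c_dR^{-2d}[[f]]_{\mu,\infty}.
\]

\subsection{Truncation}

Following \cite{Kos26}, let $f^{(n)}$ be obtained by keeping, in the expansions of
$f_1$ and $f_2$, only those $U_{\bf m}$ that depend on $x_1,\ldots,x_n$ alone. Then
$f^{(n)}$ is a polynomial map on $\mathbb R^n$, and $f^{(n)}\to f$ in $L^2(\mu)$.

\begin{lemma}\label{lem-trunc}
For all large $n$, the map $f^{(n)}$ has a Jacobian minor $J$ with $[J]_\infty\ge\delta$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the leading coefficient of $u_{j,\ell}$. By orthogonality and the
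moment bound,
\[
1=\int u_{j,\ell}^2\,d\mu_j=\kappa\int t^\ell u_{j,\ell}(t)\,\mu_j(dt)\le|\kappa|R^\ell.
\]
Therefore $U_{\bf m}$ equals $\kappa_{\bf m}x^{\bf m}$ plus terms of lower degree,
where $|\kappa_{\bf m}|\ge R^{-d}$.

The minors in the definition of $[[f]]_{\mu,\infty}$ are square summable, so the
supremum is attained at some pair ${\bf p},{\bf q}$. Let $n$ be so large that
$U_{\bf p}$ and $U_{\bf q}$ are kept. Then $f^{(n)}$ has degree $d_\mu(f)$, and the
minor of its coefficients at $x^{\bf p}$ and $x^{\bf q}$ has modulus
$|\kappa_{\bf p}\kappa_{\bf q}|\,[[f]]_{\mu,\infty}$. Thus
$[[f^{(n)}]]_\infty\ge R^{-2d}[[f]]_{\mu,\infty}$, and Theorem~\ref{th-algebr} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}

Let $A$ be open. Since $f^{(n)}\to f$ in distribution, Lemma~\ref{lem-trunc} and
\eqref{eq-set} yield
\[
\mu(f\in A)\le\liminf_{n\to\infty}\mu(f^{(n)}\in A)
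\le5d^2M^2\bigl(\lambda_2(A)/\delta\bigr)^{\frac1{2d-1}}.
\]
By outer regularity of $\lambda_2$, this bound for $\mu(f\in A)$ extends to all Borel
sets. The theorem follows with $C=5d^2M^2(R^{2d}/c_d)^{1/(2d-1)}$.
\qed

\subsection{Continuity of the gradient}

The next lemma, also due to Kosov \cite{Kos26}, shows that $\nabla$ extends to a
bounded operator from $\mathcal P_d(\mu)$ to $L^2(\mu;\ell^2)$. We include a proof for
completeness.

\begin{lemma}\label{lem-MB}
If $g$ is a polynomial of degree at most $d$ in finitely many coordinates, then
$\int|\nabla g|^2\,d\mu\le C(M,R,d)\int g^2\,d\mu$.
\end{lemma}

\begin{proof}
First let $u$ be a polynomial in one variable with $\deg u\le d$ and
$\|u\|_{L^2(\mu_j)}=1$. By Chebyshev's inequality, the set
$\{t\colon|t|\le2R,\ |u(t)|\le2\}$ has $\mu_j$-measure at least $1/2$, and hence
Lebesgue measure at least $1/(2M)$. We can therefore pick in it, one after another,
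$d+1$ points at mutual distances at least $1/(8dM)$. Lagrange interpolation at these
points bounds all coefficients of $u$ in terms of $M,R,d$. The moment bound then
gives $\|u'\|_{L^2(\mu_j)}\le C_1=C_1(M,R,d)$.

Now write $g=\sum a^\mu_{\bf m}(g)U_{\bf m}$ and fix $j$. The terms with $m_j=0$ do not
contribute to $\partial_jg$. Group the other terms according to $(m_k)_{k\ne j}$.
Different groups remain orthogonal after $\partial_j$ is applied, so the
one-dimensional bound gives
\[
\int|\partial_jg|^2\,d\mu\le C_1^2\sum_{{\bf m}\colon m_j>0}|a^\mu_{\bf m}(g)|^2.
\]
When we sum over $j$, each ${\bf m}$ is counted at most $d$ times.
\end{proof}

\subsection{Proof of Theorem~\ref{th-det}}

By Lagrange's identity, $\Delta_{f^{(n)}}\ge J^2$ for every Jacobian minor $J$ of
$f^{(n)}$. Take $\varepsilon:=(8d^2M)^{-1}$. For all large $n$, Lemma~\ref{lem-trunc}
and \eqref{eq-small} show that
\[
\mu\bigl(\Delta_{f^{(n)}}\ge\delta^2\varepsilon^{4d-4}\bigr)\ge\tfrac12.
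\]
By Lemma~\ref{lem-MB}, $\Delta_{f^{(n)}}\to\Delta_f$ in probability. The half-line
$[\delta^2\varepsilon^{4d-4},\infty)$ is closed, so the same inequality holds for
$\Delta_f$. Since $\Delta_f\ge0$, we conclude that
\[
\int_{\mathbb R^\infty}\Delta_f\,d\mu\ge\tfrac12\delta^2\varepsilon^{4d-4}
=\tfrac12c_d^2R^{-4d}(8d^2M)^{4-4d}\,[[f]]_{\mu,\infty}^2,
\]
as required.
\qed

\end{document}
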